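\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Fixed poset versus large Boolean lattice:\\ a short proof of the Ramsey dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The poset Ramsey number $R(P,Q_n)$ is the least dimension of a Boolean lattice in which every blue/red coloring produces a blue induced copy of the poset $P$ or a red induced copy of the Boolean lattice $Q_n$. Axenovich and Winter discovered a dichotomy: $R(P,Q_n)-n$ is at least $\frac{n}{15\log n}$ for large $n$ if $P$ contains an induced $V$ or $\Lambda$, and is bounded otherwise. Their lower bound rests on a random construction. We give a short, self-contained proof of the dichotomy, with $10$ in place of $15$, in which the coloring is explicit and is verified by the pigeonhole principle. A separate short argument determines the best constant: $R(\Lambda,Q_n)=n+(1+o(1))\frac{n}{\log n}$.
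\end{abstract}

\section{Introduction}

The \textit{Boolean lattice} $\QQ(\bX)$ is the family of all subsets of a ground set $\bX$, partially ordered by inclusion. If only the dimension $n=|\bX|$ matters, we write $Q_n$. All posets here are finite and non-empty, and their elements are called \textit{vertices}. A \textit{copy} of a poset $P$ is an induced subposet isomorphic to $P$. Following Axenovich and Walzer \cite{AW}, the \textit{poset Ramsey number} of $P$ and $Q$ is
\begin{multline*}
R(P,Q)=\min\{N \colon \text{ each blue/red coloring of the vertices of $Q_N$}\\
\text{has a blue copy of $P$ or a red copy of $Q$}\}.
\end{multline*}

For fixed $P$, the number $R(P,Q_n)$ is linear in $n$ \cite{AW}. Its finer behavior was first examined for $P=Q_2$. The bound $R(Q_2,Q_n)\le 2n+2$ from \cite{AW} was lowered to $\frac53n+2$ by Lu and Thompson \cite{LT}, and then to $n+(2+o(1))\frac{n}{\log n}$ by Gr\'osz, Methuku, and Tompkins \cite{GMT}. All logarithms are to base $2$.

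Axenovich and Winter \cite{QnV} showed that two small posets force a second term of this order. Let $\Lambda$ consist of two incomparable vertices and a third vertex above both, and let $V$ be its dual. A poset is \textit{non-trivial} if it has a copy of $\Lambda$ or of $V$, and \textit{trivial} if not. Write $h(P)$ and $w(P)$ for the largest number of vertices in a chain and in an antichain of $P$, respectively. Let $\alpha(t)$ be the least $m\ge0$ for which $Q_m$ has an antichain of size $t$. The strongest form of the dichotomy is in Winter's thesis.

\begin{theorem}[Axenovich--Winter \cite{QnV}; Winter {\cite[Theorem 3.1]{Thesis}}]\label{thm:main}
Let $P$ be a poset.
\begin{enumerate}
\item[(i)] For trivial $P$ and all $n\ge1$,
$$n+h(P)-1\le R(P,Q_n)\le n+h(P)+\alpha(w(P))-1.$$
\item[(ii)] For non-trivial $P$ and all $n\ge 2^{16}$,
$$R(P,Q_n)\ge n+\frac{n}{15\log n}.$$
\end{enumerate}
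\end{theorem}

The difficulty lies in part (ii). The proof in \cite{QnV,Thesis}, which is the only one we know of, builds a tree-shaped family of blue vertices, called a \textit{shrub}, for each $k$-element subset of an $(n+k)$-element ground set. Most of the work goes into making different shrubs incomparable. This is done by placing them in random frameworks, and it takes Chernoff's inequality, two union bounds, and several numerically tuned constants.

We remove that step. In our coloring, each blue vertex stores a cyclic list of pointers that runs through more than half of some fixed blocks of the ground set. Any two lists meet, and following the pointers shows that comparable vertices store the same list. This gives the next theorem, from which part (ii) follows with $10$ in place of $15$.

\begin{theorem}\label{thm:explicit}
Let $n,k\ge1$ and $N=n+k$. If $(4k+2)\,\alpha(N)\le N$, then $R(\Lambda,Q_n)>N$.
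\end{theorem}

From \cite{QnV,Thesis} we keep the idea of meeting every copy of $Q_n$ with a tree indexed by ordered sets, and of recording an ordered set by means of antichains. The pointers resemble those that G\"o\"os, Pitassi, and Watson \cite{GPW} used in query complexity to make subcubes disjoint.

It was also shown in \cite{QnV} that $R(\Lambda,Q_n)\le n+(1+o(1))\frac{n}{\log n}$. As a supplement, which is not needed for Theorem \ref{thm:main}, we prove a matching lower bound. To our knowledge, it is new.

\begin{theorem}\label{thm:sharp}
$R(\Lambda,Q_n)=n+\big(1+o(1)\big)\dfrac{n}{\log n}$.
\end{theorem}

Section \ref{sec:prelim} fixes notation and gives brief proofs of two known lemmas, so that no outside result is needed. Section \ref{sec:LB} describes the coloring and proves Theorem \ref{thm:explicit}. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

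\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$. An \textit{embedding} of one Boolean lattice into another is a map $\phi$ such that $U\subseteq U'$ if and only if $\phi(U)\subseteq\phi(U')$. The copies of $Q_n$ are the images of its embeddings.

An \textit{ordered subset} of $\bY$ is a possibly empty sequence $S=(y_1,\dots,y_\ell)$ of distinct elements of $\bY$. We write $|S|=\ell$ and $\underline{S}=\{y_1,\dots,y_\ell\}$. The \textit{prefixes} of $S$ are the sequences $(y_1,\dots,y_j)$ with $0\le j\le\ell$.

\subsection{Excluding a red copy of $Q_n$}

The first lemma combines an observation on embeddings from \cite{AW} with the blocking property of shrubs from \cite{QnV,Thesis}.

\begin{lemma}\label{lem:red}
Let $N=n+k$, and let $\QQ([N])$ be colored blue and red. Suppose that for each partition $[N]=\bX\cup\bY$ with $|\bY|=k$, there are sets $X_S\subseteq\bX$, indexed by the ordered subsets $S$ of $\bY$, such that
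\begin{enumerate}
\item[(a)] $X_S\subseteq X_T$ whenever $S$ is a prefix of $T$, and
\item[(b)] every vertex $X_S\cup\underline{S}$ is blue.
\end{enumerate}
Then there is no red copy of $Q_n$.
\end{lemma}

\begin{proof}
Let $\phi\colon\QQ([n])\to\QQ([N])$ be an embedding. For $u\in[n]$, pick $x_u\in\phi(\{u\})\setminus\phi([n]\setminus\{u\})$. By monotonicity, $x_u\in\phi(U)$ if and only if $u\in U$. In particular, the $x_u$ form an $n$-element set $\bX$. After renaming $u$ as $x_u$, we have $\phi(U)\cap\bX=U$ for all $U\subseteq\bX$. Let $\bY=[N]\setminus\bX$.

Take a longest ordered subset $S$ of $\bY$ with $\underline{S}\subseteq\phi(X_S)$; the empty sequence has this property. If $\phi(X_S)$ contained some $y\in\bY\setminus\underline{S}$, then appending $y$ to $S$ would give a longer sequence $T$ with $\underline{T}\subseteq\phi(X_S)\subseteq\phi(X_T)$, by (a). Hence $\phi(X_S)=X_S\cup\underline{S}$, and this vertex is blue by (b).
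\end{proof}

\subsection{Finding a blue chain}

The second lemma is the Chain Lemma of \cite{QnV,Thesis}, versions of which appear in \cite{AW,CCLL,GMT}. It is used only for upper bounds.

\begin{lemma}\label{lem:chain}
Let $\bX$ and $\bY=\{y_1,\dots,y_k\}$ be disjoint sets of sizes $n$ and $k\ge0$, and let $Y_j=\{y_1,\dots,y_j\}$ for $0\le j\le k$. If a blue/red coloring of $\QQ(\bX\cup\bY)$ has no red copy of $Q_n$, then there are sets $X_0\subseteq\dots\subseteq X_k\subseteq\bX$ such that all vertices $X_j\cup Y_j$ are blue.
\end{lemma}

\begin{proof}
For $U\subseteq\bX$, let $\ell(U)$ be the largest $\ell\in\{0,\dots,k+1\}$ for which there are $X_0\subseteq\dots\subseteq X_{\ell-1}\subseteq U$ with $X_j\cup Y_j$ blue for all $j<\ell$. If the conclusion fails, then $\ell(U)\le k$ for every $U$. The vertex $U\cup Y_{\ell(U)}$ is then red, as otherwise $U$ would extend the sequence. Since $\ell(U)$ is non-decreasing in $U$, the map $U\mapsto U\cup Y_{\ell(U)}$ is an embedding with red image, a contradiction.
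\end{proof}

\section{Lower bound on $R(\Lambda,Q_n)$}\label{sec:LB}

\subsection{Construction of the coloring}

\noindent\textbf{Outline of the proof idea:} We set aside $2k+1$ disjoint blocks of the ground set. Every $k$-element set $\bY$ misses $k+1$ of them. In each of these we write the index of the next one, and we keep space for one entry of an ordered subset of $\bY$. Everything is written with members of antichains, so an inclusion between two vertices forces their entries to agree.

\begin{construction}\label{constr}
Let $n,k,N$ be as in Theorem \ref{thm:explicit}. Choose $4k+2$ pairwise disjoint subsets $\bA_i,\bB_i$, $i\in[2k+1]$, of $[N]$, each of size $\alpha(N)$. We call $\bA_i\cup\bB_i$ \textit{block} $i$. For each $i$, fix $N$-element antichains
$$\{A_i^z: z\in[N]\}\ \text{ in }\QQ(\bA_i)\qquad\text{and}\qquad\{B_i^z: z\in[N]\}\ \text{ in }\QQ(\bB_i).$$
Their members are non-empty because $N\ge2$. Note also that $[2k+1]\subseteq[N]$.

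Let $I=\{i_0<\dots<i_k\}$ be a $(k+1)$-element subset of $[2k+1]$. Put $i_{k+1}=i_0$, and call $i_{j+1}$ the \textit{successor} of $i_j$ in $I$. Let $S=(y_1,\dots,y_\ell)$ be an ordered subset of $[N]$. The pair $(I,S)$ is \textit{admissible} if $\ell\le k$ and no entry of $S$ lies in a block with index in $I$. For an admissible pair, define
$$Z(I,S)=\bigcup_{j=0}^{k}A_{i_j}^{\,i_{j+1}}\ \cup\ \bigcup_{j=1}^{\ell}B_{i_j}^{\,y_j}\ \cup\ \underline{S}.$$
Color all these vertices blue, and all other vertices of $\QQ([N])$ red.
\end{construction}

\subsection{Proof of Theorem \ref{thm:explicit}}

\begin{proof}
We use the coloring of Construction \ref{constr}.

\medskip
\noindent\textbf{Claim:} For admissible pairs, $Z(I,S)\subseteq Z(J,T)$ if and only if $I=J$ and $S$ is a prefix of $T$.

\smallskip
\noindent\textit{Proof of the claim.} The ``if'' direction holds by definition. Suppose that $Z(I,S)\subseteq Z(J,T)$. Since $|I|+|J|>2k+1$, there is an index $i\in I\cap J$. Let $p$ and $q$ be its successors in $I$ and in $J$. Intersecting both vertices with $\bA_i$ gives $A_i^p\subseteq A_i^q$, so $p=q$. This common successor again lies in $I\cap J$. Repeating the argument, we go around both cycles simultaneously and obtain $I=J$.

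Now let $1\le j\le|S|$, and let $y$ be the $j$-th entry of $S$. Then $Z(I,T)\cap\bB_{i_j}$ contains the non-empty set $B_{i_j}^{y}$. Thus $T$ has a $j$-th entry $z$, and $B_{i_j}^{y}\subseteq B_{i_j}^{z}$. It follows that $y=z$, which proves the claim.

\medskip
By the claim, the blue vertices below any given blue vertex form a chain. So there is no blue copy of $\Lambda$.

Next, let $[N]=\bX\cup\bY$ be a partition with $|\bY|=k$. At most $k$ blocks meet $\bY$, so we can fix a set $I$ of $k+1$ indices whose blocks lie in $\bX$. The pair $(I,S)$ is admissible for every ordered subset $S$ of $\bY$, and the sets $X_S=Z(I,S)\setminus\underline{S}\subseteq\bX$ satisfy (a) and (b) of Lemma \ref{lem:red}. So there is no red copy of $Q_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
\textbf{Part (i):} Let $h=h(P)$ and $w=w(P)$. In $Q_{n+h-2}$, color the sets of size less than $h-1$ blue and the others red. A blue chain has at most $h-1$ vertices, and a red chain has at most $n$. Since $h(Q_n)=n+1$, the lower bound follows.

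If a vertex is comparable to two incomparable vertices, then the three form a copy of $\Lambda$ or $V$. Hence comparability is an equivalence relation on the trivial poset $P$. That is, $P$ consists of $w$ mutually incomparable chains, each with at most $h$ vertices.

Take disjoint sets $\bW$ and $\bZ$ of sizes $\alpha(w)$ and $n+h-1$, and an antichain $W_1,\dots,W_w$ in $\QQ(\bW)$. The families $\{W_j\cup Z: Z\subseteq\bZ\}$, $j\in[w]$, are mutually incomparable copies of $Q_{n+h-1}$. If a coloring of $\QQ(\bW\cup\bZ)$ has no red copy of $Q_n$, then each of them contains a blue chain on $h$ vertices by Lemma \ref{lem:chain}. The union of these chains contains a blue copy of $P$.

\medskip
\noindent\textbf{Part (ii):} Let $n\ge2^{16}$, $k=\lfloor\frac{n}{10\log n}\rfloor$, and $N=n+k\le2n$. Picking one element from each of $r$ disjoint pairs gives an antichain of size $2^r$ in $Q_{2r}$. Therefore $\alpha(N)\le2\lceil\log N\rceil\le2\log n+4\le\frac94\log n$, and
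$$(4k+2)\,\alpha(N)\le\tfrac{9}{10}n+\tfrac92\log n\le n\le N.$$
Theorem \ref{thm:explicit} gives $R(\Lambda,Q_n)\ge n+k+1$. Taking complements shows that $R(V,Q_n)=R(\Lambda,Q_n)$. As $P$ contains a copy of $\Lambda$ or $V$, we conclude that
$$R(P,Q_n)\ge n+k+1>n+\frac{n}{10\log n},$$
which exceeds the required bound.
\end{proof}

\section{Asymptotically sharp bound on $R(\Lambda,Q_n)$}\label{sec:sharp}

To reach the constant $1$, almost all ground elements have to be spent on recording the ordered set. For this we return to the idea of \cite{QnV,Thesis} of telling the trees apart by random labels. The gain comes from the fact that there are only $2^{o(n)}$ trees, so their labels fit into an arbitrarily small fraction of the ground set.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $0<\varepsilon<\frac12$, and let $n$ be sufficiently large.

For the lower bound, let $k=\lfloor(1-2\varepsilon)\frac{n}{\log n}\rfloor$, $N=n+k$, and $\bL=\{1,\dots,\lfloor\varepsilon n\rfloor\}$. Independently for each $k$-element set $\bY\subseteq[N]$, choose a uniformly random subset $L_\bY$ of $\bL\setminus\bY$. If $\bY\ne\bY'$, then the elements of $\bL\setminus(\bY\cup\bY')$ lie in $L_\bY\setminus L_{\bY'}$ independently with probability $\frac14$. Since $k=o(n)$,
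$$\binom{N}{k}^2\left(\frac34\right)^{|\bL|-2k}=2^{o(n)}\left(\frac34\right)^{\varepsilon n}<1.$$
By the union bound, we can fix the labels so that
\begin{equation}\label{eq:labels}
L_\bY\not\subseteq L_{\bY'}\cup\bY'\qquad\text{whenever }\bY\ne\bY'.
\end{equation}

The inequality $\binom{m}{\lfloor m/2\rfloor}\ge\frac{2^m}{m+1}$ gives $\alpha(k)\le(1+o(1))\log n$, so $k\,\alpha(k)\le(1-\varepsilon)n$. For each $\bY$, we can therefore choose pairwise disjoint sets $\bB_{\bY,1},\dots,\bB_{\bY,k}\subseteq[N]\setminus(\bL\cup\bY)$ of size $\alpha(k)$, and a $k$-element antichain $\{B_{\bY,j}^{y}:y\in\bY\}$ in each $\QQ(\bB_{\bY,j})$. For each $\bY$ and each ordered subset $S=(y_1,\dots,y_\ell)$ of $\bY$, color
$$Z(\bY,S)=L_\bY\ \cup\ \bigcup_{j=1}^{\ell}B_{\bY,j}^{\,y_j}\ \cup\ \underline{S}$$
blue. Color all other vertices red. By Lemma \ref{lem:red} with $X_S=Z(\bY,S)\setminus\underline{S}$, there is no red copy of $Q_n$.

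Suppose that $Z(\bY,S)\subseteq Z(\bY',T)$. Intersecting with $\bL$ gives $L_\bY\subseteq L_{\bY'}\cup\bY'$, so $\bY=\bY'$ by (\ref{eq:labels}). Intersecting with the sets $\bB_{\bY,j}$ then shows, as in Section \ref{sec:LB}, that $S$ is a prefix of $T$. Thus the blue vertices below any blue vertex form a chain, and $R(\Lambda,Q_n)>n+k$.

The upper bound is known \cite{QnV}; we derive it by the counting argument of \cite{GMT}. Now let $k=\lceil(1+\varepsilon)\frac{n}{\log n}\rceil$, so that $k!\ge(k/e)^k>2^n$. Let $\bX$ and $\bY$ be disjoint sets of sizes $n$ and $k$, and consider a coloring of $\QQ(\bX\cup\bY)$ with no red copy of $Q_n$. For each of the $k!$ orderings of $\bY$, Lemma \ref{lem:chain} gives a blue chain whose top vertex contains $\bY$. Only $2^n$ vertices contain $\bY$, so two of these chains share their top vertex. For some $j<k$, the first $j$ entries of the two orderings form different sets. The corresponding vertices of the two chains are incomparable, and together with the common top vertex they form a blue copy of $\Lambda$. Hence $R(\Lambda,Q_n)\le n+k$.
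\end{proof}

\section{Concluding remarks}

Since $\alpha(N)=(1+o(1))\log N$, Construction \ref{constr} by itself gives $R(\Lambda,Q_n)\ge n+(\frac14-o(1))\frac{n}{\log n}$. It would be interesting to have an equally simple explicit coloring that attains the constant $1$.

The lower bound of Theorem \ref{thm:sharp} carries over to every non-trivial poset $P$. The upper bound $R(P,Q_n)\le n+(1+o(1))\frac{n}{\log n}$ is known when $P$ is the four-vertex N-shaped poset \cite{QnN}, and when $P$ is a fork, that is, a fixed antichain of size at least $2$ with one vertex added below it \cite[Corollary 2.4]{Thesis}. For these posets, too, we thus have $R(P,Q_n)=n+(1+o(1))\frac{n}{\log n}$. For $Q_2$, Theorem \ref{thm:sharp} and \cite{GMT} give
$$n+\big(1-o(1)\big)\frac{n}{\log n}\le R(Q_2,Q_n)\le n+\big(2+o(1)\big)\frac{n}{\log n},$$
and we do not know which constant is correct.

\end{document}
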